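\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\tm}{T_{\max}}

\title{A maximum principle proof of global existence for the\\
critical one-dimensional quasilinear Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cie\'slak and Fujie proved that the one-dimensional parabolic--elliptic Keller--Segel system with diffusivity $1/u$ or $1/(1+u)$ has a global classical solution for every mass $M$. We give a short elementary proof. It consists of evaluating the equation at a maximum point of $A(u)+q^2$, where $A$ is a primitive of the diffusivity and $q=\int_0^x(u-M)$. This yields an explicit $L^\infty$ bound, uniform in time, with no Lyapunov functional, functional inequality or iteration. The method also covers diffusivities that are not integrable at infinity, and a range of critical nonlinear sensitivities left open by Cao and Fuest.
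\end{abstract}

\section{Introduction}

Consider the problem
\begin{equation}\label{KS}
\begin{cases}
u_t=(a(u)u_x-uv_x)_x, & t>0,\ 0<x<1,\\
0=v_{xx}-v+u, & t>0,\ 0<x<1,\\
u_x=v_x=0, & t>0,\ x\in\{0,1\},\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Throughout the paper,
\[
0\le u_0\in C^1[0,1],\qquad M:=\int_0^1u_0>0,\qquad A(s):=\int_1^s a(r)\,dr .
\]
The condition $M>0$ only excludes the zero solution. Since $a>0$, the boundary condition for $u$ can equally be written $A(u)_x=0$. A \emph{classical solution} on $[0,T)$ is a solution with
\[
u,v\in C([0,T)\times[0,1])\cap C^{1,2}((0,T)\times[0,1]).
\]
It is \emph{positive} if $u,v>0$ for $t>0$.

\begin{theorem}\label{main}
Let $a(s)=1/(1+s)$, or let $a(s)=1/s$ and $\min u_0>0$. Then \eqref{KS} has a unique positive classical solution, and it exists for all time. Moreover,
\begin{equation}\label{bound}
1+u\le(1+R)\,e^{M^2}\quad\text{on }[0,\infty)\times[0,1],
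\qquad R:=\max\{1,\ \|u_0\|_\infty,\ 4M+4M^3\}.
\end{equation}
\end{theorem}

Without \eqref{bound}, this is the main theorem of Cie\'slak and Fujie \cite[Theorem~1.1]{CF}.

\paragraph{Previous results.}
In the J\"ager--Luckhaus variant of \eqref{KS}, the second equation is $0=v_{xx}-M+u$. For this variant with $a(s)=(1+s)^{-p}$, Cie\'slak and Winkler \cite{CW} proved boundedness if $p<1$ and found finite-time blow-up if $p>1$. Cie\'slak and Lauren\c{c}ot proved global existence for $p=1$ \cite{CL1}, and then for all $a\notin L^1(1,\infty)$ \cite{CL2}. They used a change of variables adapted to that variant, together with a Lyapunov functional.

For \eqref{KS} itself, the proof in \cite{CF} has four stages after local existence:
\begin{enumerate}
\item an evolution identity for $\frac12\int_0^1 a(u)^2u_x^2/u-\int_0^1uA(u)$, based on a third-order differential identity;
\item a lower bound for this functional, which gives an $L\log L$ estimate;
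\item an $L^3$ estimate, by a logarithmic Gagliardo--Nirenberg inequality;
\item iteration to all $L^p$, and passage to $L^\infty$ by parabolic regularity.
\end{enumerate}
The resulting bound depends on the time interval. The same functional gives global existence for the fully parabolic system \cite{CF2}, and with further estimates it gives boundedness there \cite{BCFS}. Cie\'slak, Fujie and Hosono \cite{CFH} shortened the computation behind stage~1 by means of a nonlinear Fisher information. As far as I know, the proof in \cite{CF} with this shortcut is the simplest one available so far.

Recently Cao and Fuest \cite{CaF} studied the critical family
\begin{equation}\label{family}
u_t=\big((1+u)^{m-1}u_x-u(1+u)^mv_x\big)_x .
\end{equation}
With $0=v_{xx}-v+u$, they proved boundedness for $m\le-1$ and for $m>0$. Their proofs use an $\varepsilon$-regularity criterion and Moser iteration, and for $m>0$ also H\"older estimates for the accumulated mass $\int_0^xu$. The case $a(s)=1/(1+s)$ of Theorem~\ref{main} is $m=0$, which is outside these ranges.

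\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{main}. All four stages above are replaced by one pointwise inequality, \eqref{key} below, whose derivation takes a few lines. It also gives the explicit time-independent bound \eqref{bound}. Section~\ref{further}, which is not needed for Theorem~\ref{main}, contains two by-products. The first extends the global existence result of \cite{CL2} to \eqref{KS}. The second is boundedness for \eqref{family} in the parabolic--elliptic case for all $m\le0$, including the range $-1<m<0$ not covered in \cite{CaF}.

The ingredients are classical. The use of the accumulated mass in chemotaxis goes back to J\"ager and Luckhaus \cite{JL}. Bounding a derivative (here $q_x=u-M$) by adding the square of the function itself and applying the maximum principle is Bernstein's technique; see \cite{Lie} for gradient estimates of this kind. To my knowledge, the function $A(u)+q^2$ has not been used for this problem before.

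\section{Standard tools}

\paragraph{Local existence.}
We use the following result of Lankeit \cite[Lemma~2.1]{La}, stated here for the domain $(0,1)$.

\begin{quote}
\textbf{(LE)} \emph{Let $a\in C^1[0,\infty)$ be positive on $[0,\infty)$. Then \eqref{KS} has a nonnegative classical solution on an interval $[0,\tm)$, where either $\tm=\infty$ or $\limsup_{t\uparrow\tm}\|u(t)\|_\infty=\infty$. Two nonnegative classical solutions agree on their common interval of existence. The same holds if $uv_x$ is replaced by $S(u)v_x$, with $S\in C^1[0,\infty)$ and $S(0)=0$.}
\end{quote}

The solution class in \cite{La} also requires $v_x$ to be continuous up to $t=0$. This is automatic here, because $v_x=\int_0^x(v-u)$. The result holds in every dimension and regardless of whether solutions blow up, so it contains no information about global existence. The earlier proofs start from the same kind of statement.

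\paragraph{Maximum points.}
We use the following fact from calculus.

\begin{quote}
\textbf{(MP)} \emph{Let $P\in C([0,T]\times[0,1])\cap C^{1,2}((0,T]\times[0,1])$ satisfy $P_x=0$ at $x=0,1$ for $t>0$. If $P$ attains its maximum at a point with $t>0$, then at that point $P_t\ge0$, $P_x=0$ and $P_{xx}\le0$.}
\end{quote}

At $x=0$ or $x=1$, the inequality $P_{xx}\le0$ follows from $P_x=0$ and Taylor's formula. The strong maximum principle and Hopf's lemma \cite[Chapter~II]{Lie} are needed only to show that $u>0$ when $u_0$ has zeros.

\section{Proof of Theorem \ref{main}}

In Steps 1--3, $a\in C^1[0,\infty)$ is positive on $[0,\infty)$, and $(u,v)$ is the solution given by (LE). Integrating the two equations gives $\int_0^1u=\int_0^1v=M$. Put
\[
q(t,x):=\int_0^xu(t,y)\,dy-Mx .
\]
Both $q$ and $v_x=\int_0^xv-\int_0^xu$ are differences of two numbers in $[0,M]$. Hence
\begin{equation}\label{basic}
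|q|\le M,\qquad |v_x|\le M,\qquad 0\le v\le2M,\qquad q(t,0)=q(t,1)=0,
\end{equation}
where $v\le 2M$ holds because $v$ has mean $M$ and $|v_x|\le M$.

\paragraph{Step 1: the key inequality.}
Let $\Lop:=\partial_t-a(u)\partial_x^2+v_x\partial_x$. Since $v_{xx}=v-u$, the first equation reads
\begin{equation}\label{expanded}
u_t=A(u)_{xx}-v_xu_x+u(u-v).
\end{equation}
Multiplying by $a(u)$ gives
\[
\Lop A(u)=a(u)\,u(u-v).
\]
Next, $q_t=a(u)u_x-uv_x$, $q_x=u-M$ and $q_{xx}=u_x$. So $\Lop q=-Mv_x$, and
\[
\Lop(q^2)=2q\,\Lop q-2a(u)q_x^2=-2Mqv_x-2a(u)(u-M)^2 .
\]
Add the last two displays, and use \eqref{basic} and $u^2-2(u-M)^2\le-u(u-4M)$. The function $P:=A(u)+q^2$ therefore satisfies
\begin{equation}\label{key}
\boxed{\ \Lop P\le 2M^3-u\,a(u)\,(u-4M).\ }
\end{equation}
Also, $P_x=a(u)u_x+2qq_x=0$ at $x=0,1$.

\paragraph{Step 2: the upper bound.}
Assume that
\begin{equation}\label{crit}
a(s)\ge\frac1{1+s}\qquad\text{for }s\ge1 .
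\end{equation}
Fix $T<\tm$, and let $(t_0,x_0)$ be a maximum point of $P$ on $[0,T]\times[0,1]$. We claim that $u(t_0,x_0)\le R$. This is clear if $t_0=0$. If $t_0>0$, then $\Lop P(t_0,x_0)\ge0$ by (MP). But wherever $u>R$ we have $ua(u)\ge\frac12$ and $u-4M>4M^3$, so $\Lop P<0$ by \eqref{key}. This proves the claim.

It follows that
\[
A(u)\le P\le P(t_0,x_0)\le A(R)+M^2\qquad\text{on }[0,T]\times[0,1].
\]
At points where $u>R$, \eqref{crit} now gives $\log\frac{1+u}{1+R}\le A(u)-A(R)\le M^2$. Thus the bound \eqref{bound} holds for all $t<\tm$, and $\tm=\infty$ by (LE).

\paragraph{Step 3: positivity.}
By \eqref{expanded} and $v\le2M$, the function $z:=e^{2Mt}u\ge0$ satisfies
\[
z_t-a(u)z_{xx}+\big(v_x-a'(u)u_x\big)z_x\ge0,\qquad z_x=0\ \text{ at }x=0,1.
\]
For $\eta>0$, (MP) shows that $-z-\eta t$ can attain its maximum over $[0,T]\times[0,1]$ only at $t=0$. Letting $\eta\to0$, we get
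\begin{equation}\label{lower}
u(t,x)\ge e^{-2Mt}\min u_0 .
\end{equation}
If $u(t_0,x_0)=0$ for some $t_0>0$, the strong maximum principle and Hopf's lemma, applied to $z$ on $[t_0/2,t_0]\times[0,1]$, give $u(t_0,\cdot)\equiv0$. This contradicts $M>0$, so $u>0$ for $t>0$. At a minimum point of $v(t,\cdot)$ we have $v=u+v_{xx}\ge u>0$, so $v>0$ too.

This proves the theorem for $a(s)=1/(1+s)$.

\paragraph{Step 4: the singular diffusivity.}
Let $a(s)=1/s$ and $\min u_0>0$. For each $\varepsilon\in(0,1]$, choose a positive $a_\varepsilon\in C^1[0,\infty)$ with $a_\varepsilon=a$ on $[\varepsilon,\infty)$. It satisfies \eqref{crit}. By Steps 1--3, the problem with diffusivity $a_\varepsilon$ has a global positive solution obeying \eqref{bound} and \eqref{lower}. Given $T>0$, take $\varepsilon<e^{-2MT}\min u_0$. Then $u>\varepsilon$ for $t\le T$, so this solution solves the original problem on $[0,T)$.

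On a compact time interval, any two positive classical solutions of the original problem are bounded below by some $\varepsilon\in(0,1]$. Both then solve the problem with diffusivity $a_\varepsilon$, so they coincide by (LE). This proves uniqueness. It also shows that the solutions obtained for different $T$ fit together into a global solution satisfying \eqref{bound}. \qed

\section{Two by-products}\label{further}

For global existence alone, it is enough that $A$ be unbounded above.

\begin{theorem}
Let $a\in C^1(0,\infty)$ be positive with $\int_1^\infty a=\infty$. Assume that $\min u_0>0$, or that $a$ extends to a positive $C^1$ function on $[0,\infty)$. Then \eqref{KS} has a unique positive classical solution, and it is global.
\end{theorem}

\begin{proof}
Suppose first that $a$ is positive and $C^1$ on $[0,\infty)$. By \eqref{key},
\[
\Lop P<C:=1+2M^3+\max_{0\le s\le4M}s\,a(s)(4M-s).
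\]
By (MP), for every $T<\tm$ the maximum of $P-Ct$ on $[0,T]\times[0,1]$ is attained at $t=0$. Hence
\[
A(u)\le A(\|u_0\|_\infty)+M^2+Ct .
\]
Since $A(s)\to\infty$ as $s\to\infty$, (LE) gives $\tm=\infty$. Step~3 gives positivity. The case $\min u_0>0$ follows by the truncation in Step~4.
\end{proof}

For the family \eqref{family}, we replace $q^2$ by $\cosh(\lambda q)$.

\begin{theorem}\label{sens}
Let $m\le0$, and replace the first equation of \eqref{KS} by \eqref{family}. Then the unique nonnegative classical solution is global, and $u$ is bounded on $[0,\infty)\times[0,1]$.
\end{theorem}

\begin{proof}
Put $a(s)=(1+s)^{m-1}$ and $S(s)=s(1+s)^m$, and take the solution given by (LE). The relations \eqref{basic} hold as before. Now let
\[
\Lop:=\partial_t-a(u)\partial_x^2+S'(u)v_x\partial_x,\qquad w:=\log(1+u).
\]
The equation reads $\Lop u=a'(u)u_x^2+S(u)(u-v)$. Since $m\le0$,
\[
\Lop w=\frac{\Lop u}{1+u}+a(u)w_x^2=a(u)\big(m\,w_x^2+u(u-v)\big)\le a(u)(1+u)^2 .
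\]
From $q_t=a(u)u_x-S(u)v_x$ we obtain
\[
\Lop q=\big(S'(u)(u-M)-S(u)\big)v_x=a(u)\big(mu^2-(m+1)Mu-M\big)v_x .
\]
Thus $|\Lop q|\le Ka(u)(1+u)^2$, where $K:=(1+|m|)(1+M)M$.

Set $\lambda:=4K+4$ and $P:=w+\cosh(\lambda q)$. Then $P_x=0$ at $x=0,1$. Wherever $u\ge2M+1$ we have $q_x=u-M\ge(1+u)/2$, and so
\begin{align*}
\Lop P&=\Lop w+\lambda\sinh(\lambda q)\,\Lop q-\lambda^2\cosh(\lambda q)\,a(u)q_x^2\\
&\le a(u)(1+u)^2\cosh(\lambda q)\Big(1+K\lambda-\frac{\lambda^2}{4}\Big)<0 .
\end{align*}
By (MP), at a maximum point of $P$ on $[0,T]\times[0,1]$, with $T<\tm$, we therefore have $u\le R':=\max\{\|u_0\|_\infty,\,2M+1\}$. Hence
\[
\log(1+u)\le\log(1+R')+\cosh(\lambda M)\qquad\text{for all }t<\tm,
\]
and $\tm=\infty$ by (LE).
\end{proof}

Together with the result of \cite{CaF} for $m>0$, Theorem~\ref{sens} shows that the parabolic--elliptic system with first equation \eqref{family} has no critical mass for any $m\in\mathbb{R}$.

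\end{document}
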